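# Local uniqueness of normalized multi-peak solutions of the fractional Schrödinger equation by the contraction principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the local uniqueness theorem of Guo, Luo, Wang and Yang for normalized solutions concentrating on a critical hypersurface of the potential. The Lagrange multiplier is treated as one more parameter in the Lyapunov–Schmidt reduction. The error in the reduced equations, including the mass constraint, is then quadratic in Lipschitz norm. Location, existence and uniqueness follow together from Taylor's formula and the contraction principle, in all three mass regimes.

## 1. Introduction

### The theorem

Let $0<s<1$, $1<p<\frac{N+2s}{N-2s}$ and $A=(-\Delta)^s$. For $a>0$ we seek $u\in H^s(\mathbb R^N)$ and $\mu\in\mathbb R$ with
$$Au+Vu=au^p+\mu u,\qquad \int u^2=1. \tag{1}$$
For $u<0$, the power $u^p$ may be read as $0$ or as $\pm|u|^p$. Fix distinct points $b_1,\dots,b_k$ and assume:

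**(V)** $V$ is locally bounded and bounded below. Near each $b_i$ it is $C^4$, and $\nabla V$ vanishes on a $C^2$ hypersurface $\Gamma$ through $b_i$. If $\nu$ is the unit normal, then $\partial_\nu^2V(b_i)\ne0$.

This is the local form of hypothesis (V) in [6]. The first sentence is implicit there: $V$ is a trapping potential, and the lower bound is used in the final comparison argument. Testing (1) with cutoffs of $u$ shows that $\int|V|u^2<\infty$, so $u$ is a weak solution in the energy space.

Take Euclidean coordinates centred at $b_i$ with $e_N=\nu$, so that $\Gamma=\{x_N=h_i(x')\}$ and $D^2h_i(0)=\operatorname{diag}(\kappa_{i,1},\dots,\kappa_{i,N-1})$. The Hessian of $x'\mapsto\Delta V(x',h_i(x'))$ at $0$ is
$$H_i=\big(\partial_l\partial_j\Delta V(b_i)\big)_{l,j<N}+\partial_\nu\Delta V(b_i)\operatorname{diag}(\kappa_{i,1},\dots,\kappa_{i,N-1}).$$

Let $U$ be the radial ground state of $AU+U=U^p$, and put
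$$a_*=\int U^2,\qquad \gamma=\frac1{2Na_*}\int|y|^2U^2,\qquad \beta=\frac2{p-1}-\frac N{2s},\qquad \Lambda=\sum_i\Delta V(b_i).$$
Let $a_0=\infty$, $(ka_*)^{(p-1)/2}$ or $0$ according as $\beta>0$, $\beta=0$ or $\beta<0$. The case $\beta=0$ is the mass-critical case $p-1=4s/N$.

For any $\varepsilon>0$, the substitution
$$v(y)=(a\varepsilon^{2s})^{\frac1{p-1}}u(\varepsilon y),\quad t=-\mu\varepsilon^{2s},\quad m=a^{\frac2{p-1}}\varepsilon^{2s\beta},\quad V_\varepsilon(y)=\varepsilon^{2s}V(\varepsilon y)$$
turns (1) into
$$S_t(v):=(A+t+V_\varepsilon)v-v^p=0,\qquad\int v^2=m. \tag{2}$$

As in [6], solutions $(u_a,\mu_a)$ indexed by values $a\to a_0$ form a *$k$-peak family* concentrating at $b_1,\dots,b_k$ if $\mu_a\to-\infty$ and
$$\Big\|v-\sum_iU(\cdot-x_i/\varepsilon)\Big\|_{H^s}\to0 \tag{3}$$
for $\varepsilon=(-\mu_a)^{-1/(2s)}$ and some points $x_i\to b_i$. Dilations and translations act continuously on $H^s$. Hence (3) persists if $\varepsilon$ is multiplied by $1+o(1)$, or if the $x_i$ are moved by $o(\varepsilon)$.

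Define $\varepsilon_a>0$ by
$$a^{\frac2{p-1}}\varepsilon_a^{2s\beta}=ka_*\quad(\beta\ne0),\qquad ka_*-a^{\frac2{p-1}}=\frac{a_*\gamma\Lambda}{s}\,\varepsilon_a^{2s+2}\quad(\beta=0). \tag{4}$$
For $\beta=0$ this requires $(a_0-a)\Lambda>0$. In every case $\varepsilon_a\to0$ as $a\to a_0$.

**Theorem 1.** *Let $N\ge4$ and assume (V).*

*(i) If a $k$-peak family exists, then each $b_i$ is a critical point of $\Delta V|_\Gamma$.*

*Assume further that every $H_i$ is invertible, and that $\Lambda\neq0$ if $\beta=0$.*

*(ii) (Local uniqueness.) Any two $k$-peak families concentrating at $b_1,\dots,b_k$ satisfy $u_a^{(1)}=u_a^{(2)}$ and $\mu_a^{(1)}=\mu_a^{(2)}$ for all $a$ close enough to $a_0$.*

*(iii) (Existence.) If each $b_i$ is a critical point of $\Delta V|_\Gamma$, there is a nonnegative $k$-peak family, indexed by all $a$ near $a_0$ for which $\varepsilon_a$ is defined.*

### Previous work

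Dávila, del Pino and Wei [2] constructed multi-peak solutions of the unconstrained fractional equation. For $s=1$, normalized concentrating solutions were constructed in [7, 8]. Hypothesis (V) and the matrices $H_i$ come from Luo, Peng, Wei and Yan [7], who proved local uniqueness for $s=1$, $p=3$, $N=2,3$.

Part (ii), for $N\ge 2s+4$, is Theorem 1.6 of Guo, Luo, Wang and Yang [6]. Parts (i) and (iii) correspond to their Theorems 1.3 and 1.4, with non-degeneracy read as invertibility of $H_i$. Their uniqueness proof, the only one known to me, uses:

- the Caffarelli–Silvestre extension and two kinds of local Pohozaev identities;
- pointwise decay estimates for the unknown solutions;
- refined expansions of $\mu_a$ and of the peaks;
- blow-up of the normalized difference of two solutions, and a comparison principle.

More recently, Deng, Feng, Guo and Xie [3] proved local uniqueness for the unconstrained semiclassical equation at non-degenerate critical points of $V$. They use the extension, Pohozaev identities, Morse indices and Leray–Schauder degree. Their theorem covers neither the mass constraint nor (V).

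### What is new

The contribution is a proof that uses none of these tools. The approximate solutions have a residual of size $r=\varepsilon^{2s+2}$. We show that the reduced equations, mass constraint included, are given by the gradient of the energy of the approximate solution up to $O(r^2)$ *in Lipschitz norm*, for every $p$ in the above range. The weakest curvature of that energy has order $\varepsilon^{2s+4}\gg r^2$. The error can therefore neither destroy a solution nor create a second one.

The proof also gives slightly more. It allows $N=4$, and it does not need the first summand of $H_i$ to be invertible, as [6, Theorem 1.6] does. It needs no a priori bound on the distance from the peaks to $\Gamma$, and no growth bound on $V$. Section 6, which is not needed for Theorem 1, discusses (i) and (iii) in lower dimensions. The separate Theorems 1.1 and 1.5 of [6] are neither used nor reproved.

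The reduction method goes back to Floer and Weinstein [4]. Adapting the frequency of each peak to the local value of $V$, so that the residual is controlled by $\nabla V$, follows Ambrosetti, Malchiodi and Secchi [1]. We also use the classical fact that the frequency derivative of the action is half the mass.

## 2. The ground state

We quote the following from Frank, Lenzmann and Silvestre [5, Section 3 and Appendix C].

- $U\in H^{2s+1}\cap C^\infty$ is positive and radial, and $U\asymp(1+|y|)^{-N-2s}$.
- The kernel of $L_0=A+1-pU^{p-1}$ in $L^2$ is spanned by $\partial_1U,\dots,\partial_NU$.
- The convolution kernel $G$ of $(A+1)^{-1}$ is positive, integrable, and $O(|y|^{-N-2s})$ at infinity.

The first and third facts give $G*U\le C_0U$ for some $C_0\ge1$. The function $U_\omega(y)=\omega^{1/(p-1)}U(\omega^{1/(2s)}y)$ solves $(A+\omega)U_\omega=U_\omega^p$, and
$$\int U_\omega^2=a_*\omega^\beta,\qquad\int y_jy_lU_\omega^2=2a_*\gamma\,\omega^{\beta-1/s}\delta_{jl}. \tag{5}$$

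**Lemma 2.** *For $|\omega-1|\le\delta_0:=1/(4C_0)$ and $|\xi|\le1$, each derivative of $w=U_\omega(y-\xi)$ with respect to $(\omega,\xi)$ is bounded by a constant times $U(y)$.*

*Proof.* We have $w\asymp U$ and $w=G*(w^p+(1-\omega)w)$. Suppose the derivatives of $w$ of order at most $n$ are $O(U)$. Those of $w^p$ are then $O(U^p)$, so we may differentiate the convolution identity $n$ times.

Let $\psi$ be a difference quotient of an $n$-th derivative of $w$. The chain rule and the mean value theorem give
$$|\psi|\le G*(c|\psi|+CU),\qquad c=\delta_0+p\sup_{\omega,\xi}w^{p-1},$$
with $C$ independent of the step. Outside a fixed ball, $c\le1/(2C_0)$. Inside it, $\psi$ is uniformly bounded because $U$ is smooth. The finite number $M=\sup|\psi|/U$ therefore satisfies $M\le M/2+C$. Letting the step tend to zero completes the induction. ∎

## 3. The reduction

Write $\|\cdot\|$ for the $H^s$ norm. Fix $\rho>0$ so that the balls $B_{3\rho}(b_i)$ are disjoint and $V$ is $C^4$ on them. Fix $\chi\in C_c^\infty(B_{2\rho})$ with $0\le\chi\le1$ and $\chi=1$ on $B_\rho$.

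Take $\varepsilon$ small and *base points* $x_i\in B_{\rho/2}(b_i)$. The parameters of the reduction are
$$\theta=(t,\xi)\in\Theta=\{|t-1|\le\delta,\ |\xi|\le\delta\}\subset\mathbb R\times(\mathbb R^N)^k,$$
where $\delta<\delta_0/2$ will be fixed independently of $\varepsilon$. Set
$$z_i=x_i+\varepsilon\xi_i,\qquad\omega_i=t+\varepsilon^{2s}V(x_i),\qquad w_i=U_{\omega_i}(y-z_i/\varepsilon),\qquad\chi_i=\chi(\varepsilon y-b_i).$$
The approximate solution, its residual and its energy are
$$W=\sum_i\chi_iw_i,\qquad R=S_t(W),\qquad F(\theta)=\frac12\langle(A+t+V_\varepsilon)W,W\rangle-\frac1{p+1}\int W^{p+1}.$$

All estimates are uniform in the base points and in $\theta$. The symbol $O_2(\cdot)$ bounds a function together with its $\theta$-derivatives up to order two. The symbols $O_L(\cdot)$ and $o_L(\cdot)$ bound its supremum and its Lipschitz constant on $\Theta$.

The cutoffs do not depend on $\theta$, so Lemma 2 gives
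$$|\nabla_\theta W|+|\nabla_\theta^2W|\le CW\le C. \tag{6}$$

### The residual

Put $e_i=(1-\chi_i)w_i$. Since the $\chi_i$ have disjoint supports,
$$R=\sum_i\Big[\varepsilon^{2s}\big(V(\varepsilon y)-V(x_i)\big)\chi_iw_i-(A+\omega_i)e_i+(1-\chi_i^p)w_i^p\Big].$$
We have $\int_{|y|>\rho/(2\varepsilon)}U^2\le C\varepsilon^{N+4s}$. By Lemma 2, both $e_i$ in $H^1$ and $(1-\chi_i^p)w_i^p$ in $L^2$ are therefore $O_2(\varepsilon^{N/2+2s})$. For the first term, use
$$|V(x)-V(x_i)|\le|\nabla V(x_i)||x-x_i|+C|x-x_i|^2$$
and $\int|y|^4U^2<\infty$. As $N\ge4$, we obtain
$$R=O_2(r)\ \text{ in }H^{-s},\qquad r:=\varepsilon^{2s+1}(\varepsilon+g),\qquad g:=\sum_i|\nabla V(x_i)|. \tag{7}$$

### The linear problem

Let $X$ be the energy space with squared norm $\langle(A+1+V_\varepsilon)\varphi,\varphi\rangle$. Since $V$ is bounded below, $X$ embeds in $H^s$ uniformly for small $\varepsilon$.

Choose $Z_j\in C_c^\infty$ with $\int Z_j\partial_lU=-\delta_{jl}$. Let $\mathcal Z$ be the span of the functions $Z_{ij}=Z_j(\cdot-x_i/\varepsilon)$. Let $Y$ be the subspace of $X$ that is $L^2$-orthogonal to $\mathcal Z$. Put
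$$L=A+1+V_\varepsilon-pW_0^{p-1},\qquad W_0=W|_{\theta=(1,0)}.$$
None of these objects depends on $\theta$.

**Lemma 3.** *For small $\varepsilon$ and each $\psi\in H^{-s}$, there is a unique $K\psi\in Y$ with $LK\psi-\psi\in\mathcal Z$. It satisfies $\|K\psi\|\le C\|\psi\|_{H^{-s}}$.*

*Proof.* The form of $L$ is bounded and symmetric on $Y$, so it suffices to prove $\|L\varphi\|_{Y^*}\ge c\|\varphi\|_X$ on $Y$. If this fails, then along some sequence $\varepsilon\to0$ there are unit vectors $\varphi\in Y$ with $\|L\varphi\|_{Y^*}\to0$. Pass to weak $H^s$ limits $\phi_i$ of $\varphi(\cdot+x_i/\varepsilon)$.

Testing with translates of $C_c^\infty$ functions orthogonal to the $Z_j$ gives $L_0\phi_i=\sum_jc_jZ_j$. Pairing with $\partial_lU$ gives $c_l=0$. Thus $\phi_i$ lies in $\ker L_0$ and is orthogonal to every $Z_j$, so $\phi_i=0$.

By Rellich's theorem and the decay of $U$, $\int W_0^{p-1}\varphi^2\to0$. Hence $\langle L\varphi,\varphi\rangle\to1$, a contradiction. ∎

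### The main estimate

**Proposition 4.** *There is $\delta>0$ such that, for small $\varepsilon$, there are maps $\varphi:\Theta\to Y$ and $E:\Theta\to\mathbb R^{1+kN}$ with*
$$\varphi=O_L(r)\ \text{ in }H^s,\qquad E=O_L(r^2),$$
*and with the following properties.*

*(a) The pair $(t,W+\varphi)$ solves (2) if and only if*
$$\nabla F(\theta)+E(\theta)=(m/2,\,0). \tag{8}$$

*(b) If $\varepsilon\to0$ and solutions $(t,v)$ of (2) satisfy $t\to1$ and (3), then eventually $v=W+\varphi$ at a parameter $\theta=(t,\xi)$ with $\xi\to0$.*

*Proof.* **The nonlinear term.** For $w\ge0$ let $Q(w,\phi)=(w+\phi)^p-w^p-pw^{p-1}\phi$. Then
$$|Q|+|w\,\partial_wQ|+|\phi\,\partial_\phi Q|\le C(w+|\phi|)^{p-2}\phi^2,$$
with the middle term omitted when $w=0$. For $|\phi|\le w/2$ this is Taylor's formula. For $|\phi|>w/2$ every term is $O(|\phi|^p)$.

Consider two pairs $(\theta,\varphi)$ and $(\tilde\theta,\tilde\varphi)$. Write $Q=Q(W,\varphi)$, $\tilde Q=Q(\tilde W,\tilde\varphi)$, $M=|\varphi|+|\tilde\varphi|$ and $\alpha=\min(1,p-1)$. The last inequality and (6) give, pointwise,
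$$\begin{aligned}|Q-\tilde Q|&\le C(M^\alpha+M^{p-1})\big(|\varphi-\tilde\varphi|+M|\theta-\tilde\theta|\big),\\ |Q\nabla_\theta W-\tilde Q\nabla_\theta\tilde W|&\le C(M+M^p)\big(|\varphi-\tilde\varphi|+M|\theta-\tilde\theta|\big).\end{aligned}$$
Suppose $\|\varphi\|,\|\tilde\varphi\|\le\sigma\le1$. Hölder's inequality and the embedding $H^s\subset L^2\cap L^{p+1}$ yield
$$\|Q-\tilde Q\|_{H^{-s}}\le C\sigma^\alpha\big(\|\varphi-\tilde\varphi\|+\sigma|\theta-\tilde\theta|\big), \tag{9}$$
$$\|Q\nabla_\theta W-\tilde Q\nabla_\theta\tilde W\|_{L^1}\le C\sigma\big(\|\varphi-\tilde\varphi\|+\sigma|\theta-\tilde\theta|\big). \tag{10}$$

**The correction.** We have
$$S_t(W+\varphi)=R+(L+c_\theta)\varphi-Q,\qquad c_\theta=t-1-p(W^{p-1}-W_0^{p-1}).$$
By (6), $|\nabla_\theta c_\theta|\le C$ and $|c_\theta|\le C\delta$. For $\varphi\in Y$, the condition $S_t(W+\varphi)\in\mathcal Z$ is equivalent to
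$$\varphi=T_\theta\varphi:=K(Q-c_\theta\varphi-R).$$

Fix $\delta$ and $\sigma_0$ small. By (7) and (9), for small $\varepsilon$ the map $T_\theta$ is a $\frac12$-contraction of the ball $\{\|\varphi\|\le\sigma_0\}$ of $H^s$. Its fixed point $\varphi(\theta)$ lies in $Y$ and satisfies $\|\varphi\|\le Cr$. For such $\varphi$, the same estimates give $\|T_\theta\varphi-T_{\tilde\theta}\varphi\|\le Cr|\theta-\tilde\theta|$. Hence $\varphi=O_L(r)$.

**The reduced equations.** Let $\mathbf e=(1,0)$ be the unit vector in the $t$ direction. Differentiating the definitions of $R$ and $F$ gives
$$\nabla_\theta R=(L+c_\theta)\nabla_\theta W+W\mathbf e,\qquad\nabla F=\langle R,\nabla_\theta W\rangle+\frac{\mathbf e}2\int W^2.$$
Since $L+c_\theta$ is symmetric, $v=W+\varphi$ satisfies the exact identity
$$\langle S_t(v),\nabla_\theta W\rangle+\frac{\mathbf e}2\int v^2=\nabla F+E, \tag{11}$$
where
$$E:=\langle\nabla_\theta R,\varphi\rangle+\frac{\mathbf e}2\int\varphi^2-\int Q\,\nabla_\theta W.$$
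Note that the linear term $\int W\varphi$ in the mass has been absorbed into $\langle\nabla_\theta R,\varphi\rangle$. The first two terms of $E$ are products of two $O_L(r)$ factors. The third is $O_L(r^2)$ by (10) with $\sigma=Cr$. Thus $E=O_L(r^2)$.

The $kN\times kN$ matrix $\mathcal M=(\int Z_{ij}\nabla_\xi W)$ equals $I+O(\delta)+o(1)$, so we may assume $|\mathcal M-I|\le\frac12$. As $S_t(v)\in\mathcal Z$, the $\xi$-components of (11) vanish exactly when $S_t(v)=0$. The $t$-component then equals $\frac12\int v^2$. This proves (a).

For (b), fix $t$ and consider the map $\xi\mapsto(\int Z_{ij}(W-v))_{ij}$. It is $o(1)$ at $\xi=0$, and its derivative is $\mathcal M$. By the contraction principle it has a zero $\xi=o(1)$. At this zero, $v-W$ lies in $Y$, tends to $0$ in $H^s$, and is fixed by $T_\theta$. Hence it equals $\varphi(\theta)$. ∎

## 4. The reduced system

**Lemma 5.** *Equation (8) is equivalent to a system of the form*
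$$\nabla V(z_i)+\gamma\varepsilon^2\omega_i^{-1/s}\nabla\Delta V(z_i)=o_L\big(\varepsilon(\varepsilon+g)^2\big),\qquad i=1,\dots,k, \tag{12}$$
$$m=\begin{cases}ka_*t^\beta+o_L(1),&\beta\ne0,\\[1mm] ka_*-\dfrac{a_*\gamma}{s}\,\varepsilon^{2s+2}t^{-1-1/s}\sum_i\Delta V(x_i)+o_L\big(\varepsilon^{2s}(\varepsilon+g)^2\big),&\beta=0.\end{cases} \tag{13}$$

*Proof.* Let $J_\omega(w)=\frac12\langle(A+\omega)w,w\rangle-\frac1{p+1}\int w^{p+1}$ and $\mathcal V_i=(V-V(x_i))\chi(\cdot-b_i)^2\in C_c^4$. Then
$$F=\sum_iJ_{\omega_i}(\chi_iw_i)+\sum_{i<j}\langle A(\chi_iw_i),\chi_jw_j\rangle+\frac{\varepsilon^{2s}}2\sum_iP_i,$$
where $P_i=\int\mathcal V_i(z_i+\varepsilon y)U_{\omega_i}(y)^2\,dy$. We treat the three sums in turn.

*Single peaks.* The equation for $w_i$ gives
$$J_{\omega_i}(\chi_iw_i)-J_{\omega_i}(w_i)=\frac12\langle(A+\omega_i)e_i,e_i\rangle+\int\Big(\frac{1-\chi_i^{p+1}}{p+1}-1+\chi_i\Big)w_i^{p+1}=O_2(\varepsilon^{N+4s}).$$
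The term $J_{\omega_i}(w_i)$ is independent of $\xi$. Its $t$-derivative is $\frac12a_*\omega_i^\beta$, because $w_i$ is a critical point of $J_{\omega_i}$.

*Interactions.* The supports are disjoint, so the singular integral formula for $A$ gives
$$\langle A(\chi_iw_i),\chi_jw_j\rangle=-\varepsilon^{N+2s}\iint I_{ij}(z_i+\varepsilon y,z_j+\varepsilon\bar y)\,U_{\omega_i}(y)U_{\omega_j}(\bar y)\,dy\,d\bar y. \tag{14}$$
Here $I_{ij}(x,\bar x)=c_{N,s}\chi(x-b_i)\chi(\bar x-b_j)|x-\bar x|^{-N-2s}$, with $c_{N,s}>0$, is a fixed $C_c^\infty$ function. So the $t$-derivative of (14) is $O_L(\varepsilon^{N+2s})$, and its $\xi$-gradient is $O_L(\varepsilon^{N+2s+1})$.

*Potential.* Let $\phi\in C_c^n$ with $n=2$ or $3$. Taylor's formula, (5), the vanishing of odd moments and dominated convergence give
$$\int\phi(z+\varepsilon y)U_\omega^2\,dy=a_*\omega^\beta\big(\phi+\gamma\varepsilon^2\omega^{-1/s}\Delta\phi\big)(z)+o(\varepsilon^n). \tag{15}$$
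By Lemma 2, the $\omega$-derivatives of the remainder are also $o(\varepsilon^n)$.

Apply (15) to $\mathcal V_i$ and $\nabla\mathcal V_i$ with $n=3$, and to $D^2\mathcal V_i$ with $n=2$. Each $\xi$-derivative brings a factor $\varepsilon$, so
$$\nabla_{\xi_i}P_i=a_*\omega_i^\beta\,\varepsilon\Big[\nabla V(z_i)+\gamma\varepsilon^2\omega_i^{-1/s}\nabla\Delta V(z_i)+o_L(\varepsilon^3)\Big].$$
Likewise $\partial_tP_i=O_L(1)$ in general, and for $\beta=0$,
$$\partial_tP_i=-\frac{a_*\gamma}s\,\varepsilon^2t^{-1-1/s}\Delta V(x_i)+o_L(\varepsilon^2).$$

Insert these formulas in (8), using $N\ge4$ and $E=O_L(\varepsilon^{4s+2}(\varepsilon+g)^2)$. The $t$-equation is (13). Dividing the $\xi_i$-equation by $\frac12a_*\omega_i^\beta\varepsilon^{2s+1}$ gives (12). ∎

## 5. Proof of Theorem 1

In the coordinates centred at $b_i$, flatten $\Gamma$ by $\Phi_i(x',d)=(x',h_i(x')+d)$. Since $\nabla V=0$ on $\Gamma$, Taylor's formula in $d$ gives
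$$V\circ\Phi_i=V(b_i)+d^2q_i,\qquad q_i(x',d)=\int_0^1(1-\tau)\,\partial_N^2V(\Phi_i(x',\tau d))\,d\tau.$$
Both $q_i$ and $\ell_i:=(\Delta V)\circ\Phi_i$ are $C^2$. Moreover $2q_i(0)=\partial_\nu^2V(b_i)\ne0$ and $D^2_{x'}\ell_i(0)=H_i$.

Write $z_i=\Phi_i(z_i',d_i)$ and multiply (12) by the invertible $C^1$ matrix $D\Phi_i^{\mathsf T}$. Whenever $g=O(\varepsilon)$, (12) becomes
$$2d_iq_i+d_i^2\partial_dq_i+\gamma\varepsilon^2\omega_i^{-1/s}\partial_d\ell_i=o_L(\varepsilon^3), \tag{16}$$
$$d_i^2\nabla_{x'}q_i+\gamma\varepsilon^2\omega_i^{-1/s}\nabla_{x'}\ell_i=o_L(\varepsilon^3), \tag{17}$$
with all functions evaluated at $(z_i',d_i)$.

**Step 1: locating an arbitrary family.** Given a $k$-peak family, use its own scale $\varepsilon=(-\mu_a)^{-1/(2s)}$, and its own peaks $x_i$ as base points. By Proposition 4, (12) and (13) hold with $t=1$ and $z_i=x_i+o(\varepsilon)$. Since $g$ is bounded, (12) gives $\nabla V(z_i)=o(\varepsilon)$, and hence $g=o(\varepsilon)$.

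Now (16) gives $d_i=O(\varepsilon^2)$, because $(z_i',d_i)\to0$ and $q_i(0)\ne0$. Then (17) gives
$$\nabla_{x'}\ell_i(z_i',0)=o(\varepsilon).$$
In the limit $\nabla_{x'}\ell_i(0)=0$, which proves (i).

Under the further hypotheses $H_i$ is invertible, so the same relation gives $z_i'=o(\varepsilon)$. Thus $x_i=b_i+o(\varepsilon)$. Comparing (13) at $t=1$ with (4) shows that $\varepsilon_a$ is defined and that $\varepsilon/\varepsilon_a\to1$.

Consequently, *every $k$-peak family satisfies (3) and $t\to1$ for the common choice $\varepsilon=\varepsilon_a$, $x_i=b_i$.*

**Step 2: solving the reduced system.** Make this choice, so that $g=0$. We have $\nabla_{x'}\ell_i(0)=0$, by Step 1 in case (ii) and by hypothesis in case (iii). Introduce new unknowns by
$$z_i'=\varepsilon\zeta_i,\qquad d_i=\varepsilon^2\eta_i.$$
Then $\xi_i=(\zeta_i,\ \varepsilon^{-1}h_i(\varepsilon\zeta_i)+\varepsilon\eta_i)$ converges to $(\zeta_i,0)$ in $C^1$ on bounded sets. The $o_L$ bounds therefore persist in the new unknowns. Also, since $\ell_i\in C^2$,
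$$\varepsilon^{-1}\nabla_{x'}\ell_i(\varepsilon\zeta_i,\varepsilon^2\eta_i)\to H_i\zeta_i\quad\text{in }C^1\text{ on bounded sets}.$$

Divide (16) by $\varepsilon^2$, divide (17) by $\gamma\varepsilon^3\omega_i^{-1/s}$, and use (4) in (13). The reduced system becomes
$$\begin{aligned}t^{\beta'}-1&=o_L(1),\\ H_i\zeta_i&=o_L(1),\\ \partial_\nu^2V(b_i)\,\eta_i+\gamma t^{-1/s}\partial_\nu\Delta V(b_i)&=o_L(1),\end{aligned} \tag{18}$$
where $\beta'=\beta$ if $\beta\neq0$, and $\beta'=-1-1/s$ if $\beta=0$.

The left side is a smooth map independent of $a$. It vanishes at
$$(t,\zeta,\eta)=(1,0,\eta^*),\qquad\eta_i^*=-\gamma\,\frac{\partial_\nu\Delta V(b_i)}{\partial_\nu^2V(b_i)},$$
and its Jacobian $\mathcal J$ there is block triangular and invertible.

Write (18) as $\mathcal F_a=0$. For $a$ near $a_0$, the map $\mathrm{id}-\mathcal J^{-1}\mathcal F_a$ is a contraction of a fixed small closed ball $\mathcal B$ about $(1,0,\eta^*)$. So (18) has exactly one solution in $\mathcal B$, and this solution tends to the centre as $a\to a_0$.

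**Step 3: uniqueness.** By Step 1 and Proposition 4, every $k$-peak family has the form $v=W+\varphi(\theta)$, where $\theta\to(1,0)$ solves (8). Thus $t\to1$ and $\zeta\to0$, and (16) gives $\eta\to\eta^*$. The parameters therefore eventually lie in $\mathcal B$. Two families then have the same $\theta$, hence the same $t$ and $v$, hence the same $\mu_a$ and $u_a$. This proves (ii).

**Step 4: existence.** Read $v^p$ as $v_+^p$. By Proposition 4(a), the solution of (18) gives a solution $(t,v)$ of (2). It satisfies $t\to1$ and (3), so it defines a $k$-peak family. Test (2) with $v_-=\max(-v,0)$. Since $\langle Av,v_-\rangle\le0$ and $t+V_\varepsilon>0$, we get $v_-=0$. Hence $v\ge0$, and $v$ solves (2) under every reading of $v^p$. This proves (iii). ∎

## 6. Supplement: lower dimensions

The location and existence statements of [6], unlike its uniqueness theorem, are also asserted for $N<4$. They hold for $N=3$, but in the plane the interaction between peaks changes the answer.

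**Proposition 6.** *Parts (i) and (iii) of Theorem 1 hold for $N=3$. If $N=2$ and $s>\frac12$, then every $k$-peak family satisfies*
$$\nabla_\Gamma\Big(\Delta V-c\sum_{j\ne i}|\cdot-b_j|^{-2-2s}\Big)(b_i)=0,$$
*with $c=c(s,p)>0$.*

Thus (iii) fails for $N=k=2$ and $s>\frac12$ whenever $b_1-b_2$ is not normal to $\Gamma$ at $b_1$.

*Proof.* In deriving (7), use $|x-x_i|^2\le C|x-x_i|^{N/2}$ on the support of the cutoff, and $\int|y|^NU^2<\infty$. Then (7) and Proposition 4 hold with $r=\varepsilon^{2s+1}g+\varepsilon^{2s+N/2}$.

In both cases $N+2s>3$, so $\varepsilon^{N+4s}=o(\varepsilon^{2s+3})$. Repeat Section 4 with uniform error bounds in place of Lipschitz bounds, taking $n=2$ in (15) and keeping the leading term of (14). Equation (12) becomes
$$\nabla V(z_i)+\gamma\varepsilon^2t^{-1/s}\nabla\Delta V(z_i)-c(t)\varepsilon^N\sum_{j\ne i}\nabla_{z_i}|z_i-z_j|^{-N-2s}=o(\varepsilon^2+\varepsilon g^2),$$
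where $c(t)=2c_{N,s}(\int U_t)^2/\int U_t^2$. For $N=3$, (13) also holds with $o$ in place of $o_L$.

As in Step 1, any family has $g=o(\varepsilon)$ and $d_i=O(\varepsilon^2)$. Dividing the tangential equation by $\varepsilon^2$ and passing to the limit gives both location statements.

For existence when $N=3$, take $\varepsilon=\varepsilon_a$ and $\xi=0$, and vary the base points $x_i=\Phi_i(x_i',\varepsilon^2\eta_i)$. For fixed $\varepsilon$, the objects $L$, $Z_{ij}$, $W$ and $R$ depend continuously on these points, and hence so do $K$, $\varphi$ and $E$. For $(t,x',\eta)$ near $(1,0,\eta^*)$, the rescaled reduced system converges uniformly to
$$\nabla_{x'}\ell_i(x_i',0)=0,\qquad2q_i(x_i',0)\eta_i+\gamma t^{-1/s}\partial_d\ell_i(x_i',0)=0,$$
together with $t^\beta=1$ if $\beta\ne0$, or $t^{-1-1/s}\sum_i\ell_i(x_i',0)=\Lambda$ if $\beta=0$.

The point $(1,0,\eta^*)$ is a non-degenerate zero of this system. Brouwer degree gives solutions of the reduced system converging to it, and Step 4 applies. ∎
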